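\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainquestion}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
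\newcommand{\sig}{\operatorname{sig}}
\newcommand{\shc}[1]{\overline{#1}^{\sigma}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Minimal self-similar Wang shifts]{Minimal self-similar Wang shifts:\\ all inflation factors and the optimal number of tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wang tiles, aperiodic tiling, self-similar, Perron number, metallic mean}
\subjclass[2020]{Primary 52C23; Secondary 37B51, 37B05, 11R06}

\begin{abstract}
Labb\'e constructed a set of $(n+3)^2$ Wang tiles whose Wang shift is self-similar, aperiodic and minimal, with the $n$-th metallic mean as inflation factor. We improve this result in two directions. First, we show that a number is the inflation factor of such a Wang shift if and only if it is a Perron number. Second, we show that $(\frac13+o(1))\log n/\log\log n$ tiles suffice for the $n$-th metallic mean, and that this is optimal for almost all $n$, including the constant $\frac13$. We also prove a minimal and self-similar version of the theorem of Mozes.
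\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical aperiodic tile sets force their tilings to be hierarchical, and the hierarchy comes with a number, its inflation factor. This number is $2$ for the tiles of Robinson and the golden ratio for the 16 Wang tiles of Ammann \cite{GS87}. In the best cases, the supertiles obey exactly the matching rules of the tiles, and all tilings contain the same finite patterns. The space of tilings is then self-similar and minimal.

Labb\'e \cite{Lab25a,Lab25b} found an infinite family with these properties. Let $\beta_n$ be the $n$-th metallic mean, the positive root of $x^2-nx-1$. For every $n\geq1$, he gave $(n+3)^2$ Wang tiles whose Wang shift is self-similar, aperiodic and minimal, with inflation factor $\beta_n$. Its self-similarity extends the direct product $\rho_n\times\rho_n$, where
\[
\rho_n:\quad \ta\mapsto\ta\tb^{n},\quad \tb\mapsto\ta\tb^{n-1}.
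\]
He asked whether the other quadratic Pisot units, and the quadratic integers with a purely periodic continued fraction, are inflation factors of self-similar Wang shifts \cite[Questions 1 and 2]{Lab25a}. He also asked whether fewer than $(n+3)^2$ tiles can define a Wang shift isomorphic to the substitutive subshift $\Xcal_{\rho_n\times\rho_n}$ \cite[Question 4]{Lab25a}.

Aperiodic tile sets have since been attached to all quadratic irrationals. Kari, Labb\'e and Mostert \cite{KLM26} realize any two irrationals of $[0,1]$ from the same quadratic field as the stripe densities of a tiling by an aperiodic set of Wang tiles. Akiyama, Hamada and Ito \cite{AHI26} obtain aperiodic tile sets whose expansion constants include a unit of every real quadratic field. These theorems do not assert that the space of tilings is self-similar or minimal.

There are also general constructions. Mozes \cite{Moz89} showed that a large class of rectangular substitutive subshifts are factors of Wang shifts; see \cite{Goo98,FO10,Ver26} for generalizations. The tile sets of Fernique and Ollinger \cite{FO10} simulate themselves. They require the images of the substitution to be large enough, which may force one to pass to a power, and their minimality is not addressed. Fixed-point tile sets \cite{DRS12} are self-similar and can be made minimal \cite{DR21}, with a large integer as inflation factor.

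\subsection*{Our contribution}
A \defn{Perron number} is a real algebraic integer $\lambda>1$ whose other conjugates have modulus less than $\lambda$. Without matching rules, Perron numbers are known to be the real inflation factors of self-similar tilings \cite{Lin84,Ken96}. Our first result says that matching rules impose no further restriction.

\begin{maintheorem}\label{thm:perron}
There exists a self-similar, aperiodic and minimal Wang shift with horizontal and vertical inflation factors $\lambda_1$ and $\lambda_2$ if and only if $\lambda_1$ and $\lambda_2$ are Perron numbers. The self-similarity can be chosen primitive and recognizable.
\end{maintheorem}

The numbers in Questions 1 and 2 of \cite{Lab25a} exceed $1$ and have their conjugate in $(-1,1)$. Thus, both questions have a positive answer.

Theorem~\ref{thm:perron} follows from a version of the theorem of Mozes in which the Wang shift inherits the substitution itself, and not only a power of it. Let $\nu$ be a primitive and expansive 2-dimensional substitution over an alphabet $\Acal$. We call a set $\Tcal$ of Wang tiles a \defn{minimal lift} of $\nu$ if its Wang shift $\Omega_\Tcal$ is minimal and there are a substitution $\omega$ over $\Tcal$ and a map $\pi:\Tcal\to\Acal$ such that
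\begin{itemize}
\item $\omega$ is primitive, expansive and recognizable, and $\Omega_\Tcal=\shc{\omega(\Omega_\Tcal)}$;
\item $\pi\circ\omega=\nu\circ\pi$;
\item $\pi$ maps $\Omega_\Tcal$ onto $\Xcal_\nu$, and almost every point of $\Xcal_\nu$ has a single preimage.
\end{itemize}
In this case, $\Omega_\Tcal$ is aperiodic, has the inflation factors of $\nu$, and is measure-theoretically isomorphic to $\Xcal_\nu$.

\begin{maintheorem}\label{thm:lift}
Every primitive and expansive 2-dimensional substitution $\nu$ which is recognizable in $\Xcal_\nu$ has a minimal lift.
\end{maintheorem}

Our third result concerns the number of tiles. Let $N(n)$ be the least size of a set of Wang tiles whose Wang shift is self-similar, aperiodic and minimal with inflation factor $\beta_n$. The main results of \cite{Lab25a} give $N(n)\leq(n+3)^2$.

\begin{maintheorem}\label{thm:count}
For every large $n$, the substitution $\rho_n\times\rho_n$ has a minimal lift with at most
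\[
\Big(\frac13+o(1)\Big)\frac{\log n}{\log\log n}
\]
tiles, so this is an upper bound for $N(n)$. Conversely, $N(n)>\frac13\frac{\log n}{\log\log n}$ for every $n$ outside a set of density zero.
\end{maintheorem}

This answers Question 4 of \cite{Lab25a} for all large $n$, with isomorphism understood in the measure-theoretic sense. An exceptional set is unavoidable in the lower bound. Indeed, the odd powers of $\beta_1$ are metallic means, so $N(n)\leq16$ for infinitely many $n$.

Several ideas are borrowed. The tile set of Section~\ref{sec:simulation}, where a copy of the simulated tile sits inside each supertile and is wired to its sides, adapts the construction of Ollinger \cite{Oll08} and Fernique and Ollinger \cite{FO10}. Recurrent patterns come from the minimality criterion of \cite[\S10.1]{Lab25a}. The order of magnitude $\log n/\log\log n$, the use of counters and the counting argument are familiar from the self-assembly of $n\times n$ squares \cite{RW00,ACGH01}. We add three ingredients: the minimal part of a self-similar shift of finite type is of finite type; one can take roots of a self-similarity; and the digits of $n$ can be stored in tiles that the self-simulation does not duplicate.

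\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:minimal}, we study the minimal part of a self-similar subshift. In Section~\ref{sec:simulation}, we turn a suitable family of blocks into a self-similar Wang shift. Theorems~\ref{thm:perron} and~\ref{thm:lift} are proved in Section~\ref{sec:root}. The upper bound of Theorem~\ref{thm:count} is proved in Section~\ref{sec:metallic} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:open} lists open questions.

\section{Preliminaries on Wang shifts and substitutions}\label{sec:prelim}

\subsection{Wang shifts}
We use the terminology of \cite{Lab25a}. A \defn{configuration} is a map from $\Z^2$ to a finite alphabet, and $\sigma$ is the shift action. A \defn{subshift} is a nonempty closed shift-invariant set of configurations. It is \defn{minimal} if it contains no other subshift, and \defn{aperiodic} if $\sigma$ acts freely on it.

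A \defn{pattern} is a finite rectangular array of letters, whose lower left cell is $(0,0)$. We write $\Lcal(X)$ for the set of patterns occurring in a subshift $X$. We say that $X$ is \defn{determined by its $2\times2$ patterns} if it contains every configuration whose $2\times2$ patterns all belong to $\Lcal(X)$.

A \defn{Wang tile} is a tuple $t=(t_\sE,t_\sN,t_\sW,t_\sS)$ giving the colors of the right, top, left and bottom edges of a unit square. A pattern or configuration of tiles is \defn{valid} if adjacent tiles give the same color to their common edge. The \defn{Wang shift} $\Omega_\Tcal$ is the set of valid configurations over a finite set $\Tcal$ of tiles.

\subsection{Substitutions}
A \defn{substitution} $\omega$ assigns a nonempty pattern to each letter. It applies to a pattern or configuration when the images of letters in a common row have equal heights, and those in a common column have equal widths. We assume that all iterates $\omega^j(a)$ are defined, and call them \defn{supertiles of level $j$}.

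The substitution is \defn{expansive} if both sides of $\omega^j(a)$ tend to infinity for every $a$. It is \defn{primitive} if, for some $j$, every supertile of level $j$ contains every letter. The subshift $\Xcal_\omega$ consists of the configurations all of whose patterns occur in supertiles. If $\omega$ is primitive and expansive, then $\Xcal_\omega$ is minimal and uniquely ergodic, and the letter frequencies form the normalized Perron--Frobenius eigenvector of the incidence matrix.

Write $\shc{Y}$ for the set of shifts of elements of $Y$. A subshift $X$ is \defn{self-similar} if $X=\shc{\omega(X)}$ for an expansive substitution $\omega$. An equality $y=\sigma^{z}\omega(x)$ is a \defn{centered representation} of $y$ if $z$ is a cell of $\omega(x_{(0,0)})$. We say that $\omega$ is \defn{recognizable} in $X$ if every configuration has at most one centered representation with $x\in X$. A self-similar subshift whose substitution is recognizable is aperiodic \cite[Proposition 6]{Lab19}.

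\subsection{Inflation factors}\label{sec:inflation}
Let $\omega$ be primitive and expansive. Two letters are in the same \defn{column class} if they are joined by a chain of vertical dominoes of $\Lcal(\Xcal_\omega)$. \defn{Row classes} are defined with horizontal dominoes. The images of two letters of one column class have the same width, and their $i$-th columns lie in a common class. Hence $\omega$ induces a primitive one-dimensional substitution on the column classes. Its Perron--Frobenius eigenvalue $\lambda_1>1$ is the \defn{horizontal inflation factor}, and the width of $\omega^j(a)$ is within constant factors of $\lambda_1^j$.

The \defn{vertical inflation factor} $\lambda_2$ is defined in the same way. When $\lambda_1=\lambda_2$, we speak of the \defn{inflation factor}. By the Perron--Frobenius theorem, $\lambda_1$ and $\lambda_2$ are Perron numbers. Comparing areas shows that $\lambda_1\lambda_2$ is the dominant eigenvalue of the incidence matrix of $\omega$.

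\section{The minimal part of a self-similar subshift}\label{sec:minimal}

In this section, we show that minimality can be enforced by local rules once self-similarity is known. A pattern $q$ of size at most $2\times2$ is \defn{recurrent} if, for some $j\geq1$, it has an occurrence in $\omega^j(q)$ which meets the image of every cell of $q$. The same then holds for all multiples of $j$.

\begin{lemma}\label{lem:minimal}
Let $X=\shc{\omega(X)}$ with $\omega$ expansive. Suppose that $X$ contains exactly one minimal subshift $Y$.
\begin{enumerate}[(i)]
\item We have $Y=\shc{\omega(Y)}$. The restriction of $\omega$ to the letters occurring in $Y$ is primitive, and $Y$ is its substitutive subshift.
\item Every $x\in X\setminus Y$ contains a recurrent pattern which is not in $\Lcal(Y)$.
\item If $X$ is determined by its $2\times2$ patterns, then so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
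(i) Every pattern of the subshift $\shc{\omega(Y)}$ occurs in $\omega(p)$ for some $p\in\Lcal(Y)$, and $p$ occurs in every element of $Y$. So this subshift is minimal, and it equals $Y$. If $a$ is a letter of $Y$, then $\omega^j(a)\in\Lcal(Y)$. By minimality and expansiveness, $\omega^j(a)$ contains any given pattern of $Y$ once $j$ is large. This gives the remaining claims.

(ii) Call a pattern illegal if it is not in $\Lcal(Y)$. Choose $x_0=x,x_1,x_2,\dots$ in $X$ such that $x_j$ is a shift of $\omega(x_{j+1})$. Let $q_0$ be an illegal pattern in $x_0$. Inductively, let $q_{j+1}$ be the smallest rectangle of $x_{j+1}$ whose image covers $q_j$. By (i), every $q_j$ is illegal. By expansiveness, $q_j$ has size at most $2\times2$ for large $j$. Hence there are $i<j$ such that $q_i=q_j$ has size at most $2\times2$.

Extend $q_i,\dots,q_j$ to a sequence $(q'_h)_{h\in\Z}$ of period $j-i$. Each $q'_h$ has an occurrence in $\omega(q'_{h+1})$ meeting the image of every cell. So all $q'_h$ are recurrent and illegal. Since $q'_i$ occurs in $x_i$, the pattern $q'_{i-1}$ occurs in $x_{i-1}$. Continuing downwards, $q'_0$ occurs in $x_0$.

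(iii) A configuration whose $2\times2$ patterns are in $\Lcal(Y)$ belongs to $X$, and then to $Y$ by (ii).
\end{proof}

\section{From a blueprint to a self-similar Wang shift}\label{sec:simulation}

In this section, $\nu$ is a primitive substitution over $\Acal$ whose images have width and height at least $3$.

\subsection{Blueprints}
Consider valid patterns $B_a$ of Wang tiles, one for each $a\in\Acal$, where $B_a$ has the size of $\nu(a)$. We call them \defn{blocks}. Each color is a pair made of a \defn{skeleton color} and a \defn{datum}. Let $\Scal$ be the set of tiles occurring in the blocks. Erasing the data from a tile gives its \defn{skeleton}. Let $\Fcal$ be the set of skeletons.

The cell $(1,1)$ of a block is its \defn{hole}. The other cells of row $1$ and column $1$ form four \defn{arms}, named $\sE,\sN,\sW,\sS$ after their direction from the hole. All remaining cells are \defn{plain}. The \defn{wire edges} are the left and right edges of the cells of row $1$, and the top and bottom edges of the cells of column $1$. A \defn{socket} is the skeleton of a hole. A \defn{socket cell} is any cell whose skeleton is a socket; it need not be a hole.

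\begin{definition}\label{def:blueprint}
The family $(B_a)_{a\in\Acal}$ is a \defn{blueprint} for $\nu$ if the following hold.
\begin{enumerate}[(B1)]
\item Every configuration of $\Omega_\Scal$ is a grid of blocks, meeting along full sides. A skeleton color used on the boundary of a block is never used on an inner edge.
\item There is a map $\pi:\Fcal\to\Acal$ sending the skeleton of $B_a$ to $\nu(a)$. If $f_\sE=f'_\sW$, then the right side of $B_{\pi(f)}$ matches the left side of $B_{\pi(f')}$. The same holds vertically.
\item The wire edges, and no others, have the datum $*$. The other edges of arm cells have a blank datum.
\item The socket cells other than the hole have both coordinates at least $3$ and are not on the boundary. No two of them touch, even at a corner.
\item Every $f\in\Fcal$ has $f_\sE\neq f_\sW$ and $f_\sN\neq f_\sS$. If $f$ is not a socket, all its occurrences are in the same block, are all plain or all on the same arm, and have socket cells as neighbors on the same sides. A skeleton on a horizontal arm is determined by $(f_\sN,f_\sS)$, and one on a vertical arm by $(f_\sE,f_\sW)$.
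\item In a configuration of $\Omega_\Fcal$, no two sockets are adjacent. Two adjacent non-sockets agree on whether their common edge is a wire edge. Among the four neighbors of a socket, either all or none have a wire edge in common with it.
\end{enumerate}
\end{definition}

Condition (B6) makes sense because, by (B5), a non-socket determines which of its sides are wire edges.

\subsection{The tiles}
Fix a blueprint. Let $f\in\Fcal$ and let $s=(s_\sE,s_\sN,s_\sW,s_\sS)$ be a tuple of skeleton colors. The pair $(f,s)$ is \defn{admissible} in the following two cases:
\begin{itemize}
\item $f$ is a socket;
\item $f$ is not a socket, $s$ agrees with $f$ on the non-wire sides of $f$, and $s$ takes equal values on the two wire sides of $f$, if there are any.
\end{itemize}
Let $M$ be the set of admissible pairs.

Given $m=(f,s)\in M$, we decorate the non-wire edges of $B_{\pi(f)}$. An edge of color $(c,w)$ receives the \defn{decoration} $(c,w,\mu)$, where
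\[
\mu=\begin{cases}
f_i&\text{if the edge lies on side $i$ of the block},\\
\text{blank}&\text{if it is an edge of a socket cell},\\
m&\text{otherwise.}
\end{cases}
\]
Let $\Delta$ be the set of all decorations obtained as $m$ varies. Put $\sig(c,w,\mu)=c$, and apply $\sig$ to tuples entrywise.

Let $z$ be a cell of $B_{\pi(f)}$ other than the hole. A tuple $\delta\in\Delta^4$ is \defn{made at} $(m,z)$ if it takes the above values on the non-wire edges of $z$ and, when $z$ is on arm $i$, it takes on both wire edges one and the same value, whose image under $\sig$ is $s_i$. Let $D$ be the set of tuples made at some $(m,z)$. Our set of tiles is
\[
\Tcal=\{(f,\delta)\in\Fcal\times D : (f,\sig\delta)\in M\},
\]
where side $i$ of $(f,\delta)$ has color $(f_i,\delta_i)$. We put $\pi(f,\delta)=\pi(f)$. If $\delta$ is made at a cell with skeleton $f$, then $(f,\delta)\in\Tcal$. The next lemma is a partial converse.

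\begin{lemma}\label{lem:made}
Let $(f,\delta)\in\Tcal$. If $f$ is not a socket, or if $\sig\delta=f$, then $\delta$ is made at a cell with skeleton $f$.
\end{lemma}

\begin{proof}
The tuple $\delta$ is made at some cell $z$, with skeleton $f'$. By (B5), the entries $\sE$ and $\sW$ of $\sig\delta$ are equal exactly when $z$ is on a horizontal arm. The entries $\sN$ and $\sS$ are equal exactly when $z$ is on a vertical arm.

If $f$ is a plain non-socket, then $\sig\delta=f$ by admissibility. Whenever $\sig\delta=f$, opposite entries differ, so $z$ is plain and $f'=\sig\delta=f$. If $f$ is on a horizontal arm, then admissibility shows that $z$ is too, and that $(f'_\sN,f'_\sS)=(f_\sN,f_\sS)$. So $f'=f$ by (B5). Vertical arms are symmetric.
\end{proof}

\subsection{The substitution}
For $t=(f,\delta)\in\Tcal$, put $m(t)=(f,\sig\delta)$. We define $\omega(t)$ as the skeleton of $B_{\pi(f)}$, with the non-wire edges decorated according to $m(t)$, and with $\delta_i$ on all wire edges of arm $i$. The hole then carries a socket and the tuple $\delta$. Every other cell $z$ carries a tuple made at $(m(t),z)$. So $\omega(t)$ is a valid pattern over $\Tcal$, and $\pi\circ\omega=\nu\circ\pi$.

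\begin{proposition}\label{prop:simulation}
The Wang shift $\Omega_\Tcal$ is nonempty and equals $\shc{\omega(\Omega_\Tcal)}$. The substitution $\omega$ is expansive and recognizable in $\Omega_\Tcal$.
\end{proposition}

\begin{proof}
Besides the colors of the block, side $i$ of $\omega(f,\delta)$ displays exactly $f_i$ and $\delta_i$. By (B2), two tiles therefore match if and only if their images match along the corresponding side. So $\omega$ preserves validity. It is injective on $\Tcal$, and expansive since blocks have sides at least $3$. The valid patterns $\omega^j(t)$ show that $\Omega_\Tcal\neq\varnothing$.

Let $x\in\Omega_\Tcal$. Its skeleton is in $\Omega_\Fcal$, so (B6) divides the edges of the plane into wire edges and non-wire edges. Give the datum $*$ to each wire edge. Give to every other edge the datum found in its decoration. We claim that each cell becomes a tile of $\Scal$.
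\begin{itemize}
\item For a non-socket, this follows from Lemma~\ref{lem:made} and (B3).
\item A socket with four wire edges becomes the tile of a hole.
\item If a socket $(f,\delta)$ has no wire edge, the admissibility of its four neighbors gives $\sig\delta=f$. By Lemma~\ref{lem:made}, it becomes the tile of a plain cell.
\end{itemize}
By (B1), we obtain a grid of blocks.

Consider one block $B_a$ of this grid and a non-socket cell $z$ in it. By Lemma~\ref{lem:made}, the tuple of $x$ at $z$ is made at some $(m_z,z')$, where $z'$ has the same skeleton as $z$. By (B1) and (B5), $z'$ is a cell of $B_a$ with the same boundary edges, socket neighbors and arm as $z$. By (B4), the non-socket cells of the block are connected through inner non-wire edges. Such an edge between two non-socket cells displays $m_z$ for both of them. So $m_z$ has a constant value $m=(f,s)$, with $\pi(f)=a$, and the non-wire edges of the block are decorated according to $m$.

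Arm $i$ carries a single decoration $\delta_i$, with $\sig\delta_i=s_i$. The tuple $\delta$ is that of the tile of $x$ in the hole, so $\delta\in D$. Moreover $(f,\sig\delta)=m\in M$. Therefore $(f,\delta)\in\Tcal$, and the block is $\omega(f,\delta)$.

Adjacent blocks match, so $x$ is a shift of $\omega(y)$ for some $y\in\Omega_\Tcal$. The skeleton colors determine the grid and $\omega$ is injective. Hence the centered representation is unique.
\end{proof}

\begin{lemma}\label{lem:corner}
Each corner tile of $\omega^2(t)$ depends only on $\pi(t)$. The Wang shift $\Omega_\Tcal$ contains exactly one minimal subshift $Y$, and $\pi(Y)=\Xcal_\nu$.
\end{lemma}

\begin{proof}
The corners of a block are plain non-socket cells. If $v$ is a corner tile of $\omega(t)$, its skeleton $f$ depends only on $\pi(t)$, and $m(v)=(f,f)$. The corner tiles of $\omega(v)$ depend only on $m(v)$. This proves the first claim.

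Fix a letter $a$, and let $t_0$ be the lower left tile of $\omega^2(t)$ when $\pi(t)=a$. Since $\nu$ is primitive, there is $k$ such that $t_0$ occurs in $\omega^{k}(t)$ for all $t\in\Tcal$. By Proposition~\ref{prop:simulation}, every configuration of $\Omega_\Tcal$ then contains $\omega^j(t_0)$ for every $j$. Let $Y$ be the set of configurations all of whose patterns occur in some $\omega^j(t_0)$. It is nonempty by compactness and lies in every orbit closure of $\Omega_\Tcal$. So it is the only minimal subshift. Finally $\pi(Y)\subseteq\Xcal_\nu$, with equality since $\Xcal_\nu$ is minimal.
\end{proof}

\subsection{Generic configurations}
Let $\nu$ now be any primitive and expansive substitution which is recognizable in $\Xcal_\nu$. Each $x\in\Xcal_\nu$ is cut in a unique way into supertiles of each level. We call $x$ \defn{generic} if, for every cell $z$ and every $r\geq1$, there is $j$ with the following property: the supertile of level $j$ containing $z$ is at the lower left corner of the supertile of level $j+r$ containing $z$.

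The corner property passes to any two levels between $j$ and $j+r$. Hence a generic configuration is also generic for each power of $\nu$, and its preimage under $\nu$, up to a shift, is generic.

\begin{lemma}\label{lem:generic}
Almost every $x\in\Xcal_\nu$ is generic. If $Y$ is obtained from a blueprint for $\nu$ as in Lemma~\ref{lem:corner}, every generic $x$ has exactly one preimage in $Y$.
\end{lemma}

\begin{proof}
Fix $r$. By Section~\ref{sec:inflation}, there is $\varepsilon>0$ such that the area of $\nu^j(a)$ is at least $\varepsilon$ times that of $\nu^{j+r}(b)$, for all $a,b,j$. By induction on $h$, in a supertile of level $hr$, the proportion of cells for which none of $j=0,r,\dots,(h-1)r$ works is at most $(1-\varepsilon)^h$. So the cells for which no $j$ works have density zero in every $x$. By invariance of the measure, a given cell is of this kind with probability zero. There are countably many pairs $(z,r)$, so the first claim follows.

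Let $y\in Y$ lie over a generic $x$. Since $\nu$ is recognizable in $\pi(Y)$, the supertiles of $y$ project to those of $x$. Given $z$, choose $j$ for $r=2$. The supertile $\omega^{j+2}(t)$ containing $z$ has its position and the letter $\pi(t)$ determined by $x$. The cell $z$ lies in its part $\omega^j(t')$, where $t'$ is the lower left tile of $\omega^2(t)$. By Lemma~\ref{lem:corner}, $t'$ is determined by $x$, and hence so is $y_z$.
\end{proof}

\section{Every Perron number is an inflation factor}\label{sec:root}

We first lift a power of the substitution, and then take a root of the lift.

\begin{lemma}\label{lem:general}
Every primitive substitution $\nu$ whose images have width and height at least $3$ has a blueprint.
\end{lemma}

\begin{proof}
Give each inner edge of each block a skeleton color used nowhere else. Give the left and right boundary edges in row $j$ of $B_a$ the skeleton color (row class of $a$, $j$). Color the top and bottom boundary edges in the same way, with column classes. The datum is $*$ on wire edges and blank elsewhere.

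Each skeleton occurs at a single cell $z$ of a single block $B_a$, and we let $\pi$ map it to $\nu(a)_z$. The inner colors force complete blocks. The boundary colors force adjacent blocks to meet along full sides. This gives (B1). If $f_\sE=f'_\sW$, then $\pi(f)$ and $\pi(f')$ are in the same row class. Indeed, either they are adjacent in some $\nu(a)$, or they lie in the same row of the images of two letters of one row class. With the vertical analogue, this gives (B2). The holes are the only socket cells, and (B3)--(B6) are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Choose $k$ such that the images of $\nu^k$ have width and height at least $3$. Apply Lemma~\ref{lem:general} and Section~\ref{sec:simulation} to $\nu^k$. By Lemma~\ref{lem:minimal}, we obtain a minimal subshift $Y=\shc{\omega(Y)}$ which is determined by its $2\times2$ patterns. Moreover $\omega$ is recognizable in $Y$, $\pi\circ\omega=\nu^k\circ\pi$ and $\pi(Y)=\Xcal_\nu$.

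\textsc{Step 1: intermediate levels.}
Let $0\leq i<k$. In a configuration of $Y$, replace each tile $t$ by the rectangle of pairs $(t,p)$, where $p$ runs over the cells of $\nu^i(\pi(t))$. Let $Y_i$ be the set of shifts of the resulting configurations, and identify $Y_0$ with $Y$. The map $\pi_i(t,p)=\nu^i(\pi(t))_p$ sends $Y_i$ onto $\Xcal_\nu$.

A configuration whose $2\times2$ patterns occur in $Y_i$ is a grid of complete rectangles, and the four rectangles around each vertex of the grid carry a pattern of $Y$. Thus $Y_i$ is determined by its $2\times2$ patterns.

Under $\nu$, a cell $p$ of $\nu^i(\pi(t))$ becomes a rectangle $R$ of cells of $\nu^{i+1}(\pi(t))$. If $i<k-1$, let $\theta_i(t,p)$ be the array of pairs $(t,p')$ with $p'\in R$. If $i=k-1$, let $\theta_i(t,p)$ be the restriction of $\omega(t)$ to $R$. With indices modulo $k$, the map $\theta_i$ sends $Y_i$ to $Y_{i+1}$, and $\pi_{i+1}\circ\theta_i=\nu\circ\pi_i$.

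Every element of $Y_{i+1}$ has exactly one centered representation by $\theta_i$. For $i<k-1$, it can be read from the letters. For $i=k-1$, it comes from the unique centered representation by $\omega$.

\textsc{Step 2: the root.}
Let
\[
Z=\{(y_0,\dots,y_{k-1})\in Y_0\times\dots\times Y_{k-1}:\pi_0(y_0)=\dots=\pi_{k-1}(y_{k-1})\}.
\]
This subshift is determined by its $2\times2$ patterns and projects onto $\Xcal_\nu$. On its letters, define
\[
\theta(a_0,\dots,a_{k-1})=\big(\theta_{k-1}(a_{k-1}),\theta_0(a_0),\dots,\theta_{k-2}(a_{k-2})\big).
\]
The $k$ rectangles on the right all project to $\nu(\pi_0(a_0))$, so they can be superimposed. Thus $\theta$ is an expansive substitution which maps $Z$ into $Z$ and projects to $\nu$.

Take an element of $Z$ lying over $x\in\Xcal_\nu$. The centered representations of its $k$ components project to centered representations of $x$. These all coincide, since $\nu$ is recognizable. So they combine into a centered representation by $\theta$ with preimage in $Z$, and there is no other. Hence $Z=\shc{\theta(Z)}$ and $\theta$ is recognizable in $Z$.

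Suppose that $x$ is generic. An element of $Y_i$ over $x$ amounts to an element of $Y$ over the preimage of $x$ under $\nu^i$, and this preimage is generic for $\nu^k$. By Lemma~\ref{lem:generic}, exactly one element of $Z$ lies over $x$. Every subshift of $Z$ projects onto the minimal subshift $\Xcal_\nu$, and so contains this element. Thus $Z$ contains exactly one minimal subshift $Z_0$. By Lemma~\ref{lem:minimal}, $Z_0=\shc{\theta(Z_0)}$, and $Z_0$ is determined by its $2\times2$ patterns.

\textsc{Step 3: Wang tiles.}
Regard each $2\times2$ pattern $q$ of $Z_0$ as a Wang tile, whose colors are its right column, top row, left column and bottom row. The resulting Wang shift is conjugate to $Z_0$, through the map $q\mapsto q_{(0,0)}$.

Send $q$ to the rectangle of the size of $\theta(q_{(0,0)})$ whose entry at $z$ is the $2\times2$ pattern of $\theta(q)$ with lower left cell $z$. The conjugacy carries this substitution to $\theta$. So it is a recognizable self-similarity which projects to $\nu$, and it is primitive by Lemma~\ref{lem:minimal}(i). Generic configurations have a single preimage. These tiles are therefore a minimal lift of $\nu$.
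\end{proof}

To deduce Theorem~\ref{thm:perron}, we use two known results. By Lind \cite[Theorem 1]{Lin84}, every Perron number is the spectral radius of a primitive nonnegative integer matrix. By Moss\'e \cite{Mos92,Mos96}, a primitive one-dimensional substitution $\rho$ is recognizable in $\Xcal_\rho$ if $\Xcal_\rho$ has no periodic point; see \cite{BSTY19} for this formulation.

\begin{proof}[Proof of Theorem~\ref{thm:perron}]
The self-similarity of a minimal subshift is primitive on the letters that occur, by Lemma~\ref{lem:minimal}(i). Its inflation factors are then Perron numbers by Section~\ref{sec:inflation}.

Conversely, let $\lambda$ be a Perron number. We find a primitive substitution $\rho$ with eigenvalue $\lambda$ such that $\Xcal_\rho$ has no periodic point. If $\lambda$ is irrational, take any substitution whose incidence matrix is given by Lind's theorem. A periodic point would make the letter frequencies rational, and with them $\lambda$. If $\lambda$ is an integer, take $\ta\mapsto\ta^{\lambda-1}\tb$, $\tb\mapsto\ta^\lambda$. Its fixed point $u_1u_2\cdots$ satisfies $u_{\lambda p}\neq u_p$, so no $p\geq1$ is a period. In both cases, $\rho$ is recognizable by Moss\'e's theorem.

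The direct product of the substitutions obtained for $\lambda_1$ and $\lambda_2$ is primitive, expansive and recognizable, with inflation factors $\lambda_1$ and $\lambda_2$. Theorem~\ref{thm:lift} applies to it.
\end{proof}

\section{A small tile set for the metallic means}\label{sec:metallic}

In this section, $\nu=\rho_n\times\rho_n$. The image of a letter $(\alpha,\alpha')\in\{\ta,\tb\}^2$ has width $n+1$ if $\alpha=\ta$, and width $n$ if $\alpha=\tb$. Its height depends on $\alpha'$ in the same way. The letter $\ta$ marks the beginning of each image under $\rho_n$, so $\nu$ is recognizable.

We build a blueprint in which binary counters measure the blocks. Their initial value is stored in $K$ tiles, each holding about $3\log_2K$ of its digits. Everything else costs $o(K)$ tiles.

\subsection{The records}
Put
\[
L=\log_2n,\quad \kappa=\lceil\log_2L\rceil,\quad \ell=\lfloor\kappa-\sqrt\kappa\rfloor,\quad d=4\ell-\kappa,\quad K=\lceil L/d\rceil,\quad P=4\ell+12.
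\]
We take $n$ so large that $d\geq1$, $2\leq K\leq2^\kappa$ and $KP<n$. Since $d\sim3\kappa$ and $2^\ell\leq 2L\cdot2^{-\sqrt\kappa}$, we have
\begin{equation}\label{eq:parameters}
K=\Big(\frac13+o(1)\Big)\frac{\log n}{\log\log n}
\qquad\text{and}\qquad 2^\ell\ell^{O(1)}=o(K).
\end{equation}
Write $n-1=\sum_{g=0}^{K-1}v_g2^{gd}$ with $0\leq v_g<2^d$. Binary numbers are written with the least significant digit first. The \defn{record} $r_g\in\{0,1\}^{4\ell}$ consists of the $\kappa$ digits of $g$ followed by the $d$ digits of $v_g$. We cut it into four words of length $\ell$, as $r_g=r_g^\sE r_g^\sN r_g^\sW r_g^\sS$.

\subsection{The counters}
We first place a \defn{symbol} in every cell. The symbols obey rules involving one cell or two adjacent cells.

\textsc{The frame.} Every column of the plane has a type in $\{\ta,\tb\}$ and two flags, \emph{first} and \emph{last}, written in all its cells. A column is last if and only if the next one is first. If it is not last, the next column has the same type. Rows obey the same rules. The flags cut the plane into \defn{regions} $I\times J$, where $I$ and $J$ are possibly infinite intervals. All further rules apply within a region.

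\textsc{The height counter.} It is governed by four rules.
\begin{enumerate}[(H1)]
\item Each column of the region has a \defn{phase} in $\{0,\dots,P-1\}$ and a \defn{bit}, written in all its cells. The phase is $0$ in a first column and increases by $1$ modulo $P$ from left to right. A maximal run of columns with phases $0,1,2,\dots$ is a \defn{group}. The bits of phase less than $12$ are $0$. The next $\kappa$ bits are the \defn{address} of the group, and the last $d$ bits are its \defn{content}. A group beginning at a first column has address $0$.
\item A group of address $K-1$ is followed by one of address $0$. A group of any other address $g$ is followed by one of address $g+1$ modulo $2^\kappa$. The $j$-th digit of this condition, for $0\leq j<\kappa$, is checked only by the rows of phase $j$. (Rows get their phases from the width counter below.)
\item A \defn{period} is a run of groups which begins at a first column or just after a group of address $K-1$. It ends with the next group of address $K-1$, unless a last column cuts it short. The period beginning at a first column is the \defn{first period}. It may not contain a last column. Outside the first period, all content bits are $1$.
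\item Each cell in a content column has a \defn{counter digit}. In each row, the counter digits of a period form a binary number. In a first row, they equal the content bits. From a row to the next one up, the number decreases by $1$, except that it stays the same between the first two rows when the row type is $\ta$. In a complete period, the number may not go below $0$. In a period cut short, the final borrow is ignored. In a last row, the number in the first period is $0$.
\end{enumerate}

These rules are made local by running a deterministic automaton along each row from left to right, and writing its state in the cells. Given the phases, a bounded number of bits of memory suffices. The automaton remembers whether it is in the first group, whether it is in the first period, and whether the address digits read so far are those of $K-1$. It also keeps the carry for adding $1$ to the address, the digit expected in the present address, the digit to be expected in the next one, and the borrow of the subtraction. It starts in a fixed state at a first column. The bits used for (H2) and (H4) are recomputed in each group or period, so the checks also work when $I$ has no left end.

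\textsc{The width counter.} It is the mirror image of the height counter in the diagonal.

A symbol consists of the frame and the two counters, so there are $O(P^2)$ symbols.

\begin{lemma}\label{lem:counter}
In a configuration of symbols obeying the rules, all regions are finite and their first periods are complete. Suppose that, in a region of column type $\alpha$ and row type $\alpha'$, both first periods have contents $v_0,\dots,v_{K-1}$. Then the region has the size of $\nu(\alpha,\alpha')$, and its symbols are determined by $(\alpha,\alpha')$. Such a region exists for each $(\alpha,\alpha')$.
\end{lemma}

\begin{proof}
If $I$ has a left end, the first group contains no last column by (H3). So $I$ always has more than $P$ elements, and so does $J$. Thus rows of every phase occur, and (H2) holds for all digits.

If $I$ has a left end, the first period is complete by (H3), with addresses $0,\dots,K-1$. If not, $I$ still contains a complete period, because (H2) leads from every address to $K-1$. The number in a complete period stays in $[0,2^{Kd})$ and decreases at every step but at most one. Hence $J$ is finite. By symmetry, so is $I$.

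With the given contents, the number in the first period starts at $n-1$ and ends at $0$. The height is therefore $n$ if $\alpha'=\tb$, and $n+1$ if $\alpha'=\ta$. The width is found in the same way. The rules then determine the phases, addresses, contents, counter digits and automaton states.

The array so obtained obeys the rules. Indeed, $KP<n$, and the other complete periods start at $2^{Kd}-1\geq n-1$, so they never go below $0$.
\end{proof}

\subsection{The blocks}
Start from the four arrays of Lemma~\ref{lem:counter}. For $0\leq g<K$, we call the cell $(gP+11,6)$ a \defn{reader}. Four \defn{cables}, that is, paths of cells, leave it through its four sides and run to the end of the group. In the following picture, $\circ$ is the reader and each other letter names a cable.
\[
\begin{array}{r|cccccc}
\text{row }8&\sW&\sW&\sW&\sW&\cdots&\sW\\
\text{row }7&\sW&\sN&\sN&\sN&\cdots&\sN\\
\text{row }6&\sW&\circ&\sE&\sE&\cdots&\sE\\
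\text{row }5& &\sS&\sS&\sS&\cdots&\sS\\\hline
\text{phase}&10&11&12&13&\cdots&P-1
\end{array}
\]
The cells $(6,gP+11)$ are readers for the width counter. Their cables are the mirror images of those above, but each is named after the side of the reader through which it actually leaves. All cables are disjoint and avoid row $1$ and column $1$.

The symbol of a cell gives its phases and tells whether it is in a first group or a first period. So it tells whether the cell is the hole, a reader, on a given arm, or at a given place on a cable.

The datum is $r_g^i$ on the edges crossed by cable $i$ of the $g$-th reader of either counter, including the edge of the reader itself. It is $*$ on wire edges and blank elsewhere. Skeleton colors are of three kinds.
\begin{enumerate}[(1)]
\item A left or right boundary edge shows the type and flags of its row, and whether this row is row $1$. Top and bottom boundary edges are symmetric.
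\item The four edges of the hole, and those of every reader, have the colors $\sE,\sN,\sW,\sS$.
\item Any other edge shows the symbols of the six cells which touch it, in their relative positions, with a blank for cells outside the block.
\end{enumerate}
This defines the blocks. There is a single socket, $(\sE,\sN,\sW,\sS)$. The $g$-th readers of both counters, in all four blocks, carry one and the same tile.

\begin{lemma}\label{lem:blueprint}
These blocks form a blueprint for $\rho_n\times\rho_n$.
\end{lemma}

\begin{proof}
Conditions (B3) and (B4) hold by construction.

(B5) Opposite edges of the third kind have different colors, because adjacent cells have different phases. In all other cases, opposite colors clearly differ. Every non-socket has an edge of the third kind, which shows its own symbol. This symbol gives the block and the arm, and the colors of the second kind locate the adjacent sockets. On a horizontal arm, the top and bottom colors together show the whole $3\times3$ neighborhood, which determines the skeleton. Vertical arms are symmetric.

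(B2) Let $\pi(f)$ have first component $\ta$ exactly when $f$ is in a first column, and second component $\ta$ exactly when $f$ is in a first row. The socket is sent to $(\tb,\tb)$. Each of $f_\sE$ and $f_\sW$ determines the second component. The left and right sides of $B_{(\alpha,\alpha')}$ have the same colors, which depend only on $\alpha'$. The vertical case is symmetric.

(B6) Consider a socket in a configuration of $\Omega_\Fcal$. Its right neighbor has left color $\sE$, so in the blocks it only occurs to the right of a socket cell. Its top color shows the symbol $\gamma$ of that socket cell. The tile above it thus shows $\gamma$ at its lower left. In the blocks, this tile only occurs at the upper right of a socket cell with symbol $\gamma$, so its left color shows $\gamma$ as well. Going around, the eight surrounding tiles are non-sockets and all show the same symbol $\gamma$ for the central cell.

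We assign the symbol $\gamma$ to the socket. It is the symbol of a hole or of a reader, and accordingly all or none of the four edges are wire edges. An edge between two non-sockets is of the first or third kind, and its color tells whether it is a wire edge. This proves (B6).

(B1) Take a configuration of $\Omega_\Scal$. We have just assigned a symbol to each of its cells. Across an edge of the first kind, the frame rules hold. Across any other edge, the two symbols are adjacent in some block. So all rules hold, and Lemma~\ref{lem:counter} applies.

The following properties hold for all tiles of $\Scal$, because they hold in the blocks. A cable cell has the same word on its cable edges. If a cell of cable $i$ is in one of the $\ell$ columns where $r_g^i$ is written, the corresponding letter of its word equals the bit of that column. The same is true with rows for the width counter. A socket with words on its edges carries the four quarters of a record.

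Hence, in each group of a first period, the last $4\ell$ bits spell a record. The $g$-th group has address $g$, so this record is $r_g$. By Lemma~\ref{lem:counter}, each region has the size and symbols of a block, and its data are those of the block too.

It remains to check the skeleton colors. Those of the first two kinds are determined by the symbols. An edge of the third kind shows the symbols of its own two cells and of four neighbors of these cells. For each neighbor in the region, the symbol shown is the assigned one, since the same tile shows it on the edge shared with that neighbor or, for a socket, by the argument for (B6). So each region is a block.
\end{proof}

Let $\Tcal$, $\omega$ and $Y$ be obtained from this blueprint as in Section~\ref{sec:simulation}.

\begin{lemma}\label{lem:size}
We have $\#\Tcal\leq K+2^\ell\ell^{O(1)}$.
\end{lemma}

\begin{proof}
There are $\ell^{O(1)}$ symbols. So the number of skeleton colors, $\#\Fcal$ and $\#M$ are $\ell^{O(1)}$, and $\#\Delta\leq2^\ell\ell^{O(1)}$.

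Let $D'$ be the set of tuples made at cells other than readers. At a plain cell, such a tuple is determined by the skeleton, by $m$, and by at most one word of length $\ell$. On an arm, it is determined by the skeleton, by $m$, and by one element of $\Delta$. Thus $\#D'\leq2^\ell\ell^{O(1)}$.

A tuple made at a reader does not depend on $m$, so there are $K$ such tuples. Hence at most $K+\#D'$ tiles of $\Tcal$ have the socket as their skeleton. By Lemma~\ref{lem:made}, all other tiles belong to $\Fcal\times D'$.
\end{proof}

\subsection{The Wang shift is minimal}
Recoding $Y$ by its $2\times2$ patterns would lose the constant $\frac13$. We show that it is enough to discard tiles. Let $\Tcal'\subseteq\Tcal$ be the set of tiles occurring in $Y$.

\begin{lemma}\label{lem:border}
For $j\geq3$, the left column of $\omega^j(t)$ depends only on the left color of $t$, and its bottom row depends only on the bottom color of $t$. The four corner tiles of $\omega^j(t)$ do not depend on $t$.
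\end{lemma}

\begin{proof}
It suffices to treat $j=3$. By the definition of $\omega$, the left column of $\omega(v)$ depends only on $m(v)$ and the left color of $v$. If $v$ is at a given place in the left column of $\omega(t)$, then $m(v)$ and the left color of $v$ depend only on $\pi(t)$ and the left color of $t$. Therefore, the left column of $\omega^2(t)$ depends only on $\pi(t)$ and the left color of $t$.

Apply this to each tile $v$ of the left column of $\omega(t)$. The left colors of these tiles depend only on the left color of $t$. The letters $\pi(v)$ have first component $\ta$, and their second components spell $\rho_n(\alpha')$, where $\alpha'$ is the second component of $\pi(t)$. The left color of $t$ determines $\alpha'$. This proves the claim for the left column. The bottom row is symmetric.

Finally, the letter in a given corner of $\nu(a)$ does not depend on $a$. The last claim thus follows from Lemma~\ref{lem:corner}.
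\end{proof}

\begin{proposition}\label{prop:minimal}
We have $\Omega_{\Tcal'}=Y$.
\end{proposition}

\begin{proof}
Clearly $Y\subseteq\Omega_{\Tcal'}\subseteq\Omega_\Tcal$. By Lemma~\ref{lem:minimal}(ii), it suffices to show that every valid recurrent pattern $q$ over $\Tcal'$ is in $\Lcal(Y)$. This is clear for a single tile. Otherwise, choose $j\geq3$ such that $q$ has an occurrence in $\omega^j(q)$ meeting the image of every cell.

Suppose that $q=(t,t')$ is a horizontal domino. Since $t$ occurs in $Y$, some domino $(t,t'')$ is in $\Lcal(Y)$. The tiles $t'$ and $t''$ have the same left color. By Lemma~\ref{lem:border}, $\omega^j(t')$ and $\omega^j(t'')$ have the same left column. So $q$ occurs in $\omega^j(t,t'')$, which is in $\Lcal(Y)$. Vertical dominoes are symmetric.

If $q$ has size $2\times2$, it is formed by the corner tiles of four supertiles of level $j$. By Lemma~\ref{lem:border}, it also occurs in $\omega^j(p)$ for any $2\times2$ pattern $p\in\Lcal(Y)$.
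\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:count}]
The Wang shift $\Omega_{\Tcal'}=Y$ is minimal. By Proposition~\ref{prop:simulation} and Lemma~\ref{lem:minimal}(i), $\omega$ restricts to a primitive and recognizable self-similarity of $Y$. By Lemmas~\ref{lem:corner} and~\ref{lem:generic}, $\Tcal'$ is a minimal lift of $\rho_n\times\rho_n$. The incidence matrix of $\rho_n$ has characteristic polynomial $x^2-nx-1$, so the inflation factor is $\beta_n$. The bound on $\#\Tcal'$ follows from Lemma~\ref{lem:size} and \eqref{eq:parameters}.
\end{proof}

\section{The constant $\frac13$ is optimal}\label{sec:lower}

One tile set can have many self-similarities. We first show that it cannot serve for many values of $n$.

\begin{lemma}\label{lem:field}
A minimal Wang shift has a self-similarity with inflation factor $\beta_n$ for at most $O(\log Q)$ integers $n\leq Q$. The implied constant is absolute.
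\end{lemma}

\begin{proof}
Such a self-similarity is primitive by Lemma~\ref{lem:minimal}(i). The vector $v$ of tile frequencies depends only on the Wang shift. It is the normalized eigenvector of the incidence matrix $A$ for the simple eigenvalue $\beta_n^2$. So its entries lie in $\Q(\beta_n^2)$. They generate this field, since $\beta_n^2=(Av)_t/v_t$. As $\beta_n^2=n\beta_n+1$, the Wang shift determines $\Q(\beta_n)$.

The number $\beta_n<n+1$ is a unit of this real quadratic field. It is therefore a power of the fundamental unit, which is at least the golden ratio. Only $O(\log Q)$ such powers are less than $Q+1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:count}]
Let $Q$ be large and let $k=\lfloor\log Q/(3\log\log Q)\rfloor$, with natural logarithms. Consider a set of at most $k$ tiles, all of which occur in its Wang shift. Every right color is a left color and every top color is a bottom color. After renaming the colors, the set is thus a subset of $\{1,\dots,k\}^4$. The number of subsets with at most $k$ elements is at most $(ek^3)^k$, and
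\[
\log\big((ek^3)^k\big)\leq\frac{\log Q}{\log\log Q}\big(\log\log Q-\log\log\log Q\big)\leq\log Q-2\log\log Q.
\]
By Lemma~\ref{lem:field}, only $O(Q/\log Q)$ integers $n\leq Q$ have $N(n)\leq k$. The function $\log n/\log\log n$ increases for $n\geq16$. So every other $n$ with $16\leq n\leq Q$ satisfies $N(n)\geq k+1>\frac13\log n/\log\log n$.
\end{proof}

\begin{remark}\upshape
The same lower bound holds for uniquely ergodic Wang shifts that are only assumed to be measure-theoretically isomorphic to $\Xcal_{\rho_n\times\rho_n}$. Indeed, $\rho_n$ is the substitution $\ta\mapsto\ta\tb$, $\tb\mapsto\ta$ followed by $n-1$ copies of $\ta\mapsto\ta\tb$, $\tb\mapsto\tb$. So $\Xcal_{\rho_n}$ is the Sturmian shift in which $\ta$ has frequency $1/\beta_n$. The group of eigenvalues of $\Xcal_{\rho_n\times\rho_n}$ is then $(\Z[\beta_n]/\Z)^2$, which determines the discriminant $n^2+4$. Each tile set thus serves for at most one $n$, and the count above applies.
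\end{remark}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:count} is asymptotic. The term $2^\ell\ell^{O(1)}$ is huge for small $n$, where our construction does not compete with the explicit tiles of \cite{Lab25a}.

\begin{mainquestion}
What is the least $n$ which is not the index of a proper power of a metallic mean and satisfies $N(n)<(n+3)^2$?
\end{mainquestion}

Our lower bound is a counting argument and does not name any particular $n$.

\begin{mainquestion}
Does $N(n)$ tend to infinity along the integers $n$ for which $\beta_n$ is a fundamental unit?
\end{mainquestion}

\end{document}
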